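\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\barS}{\overline{\Sigma}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\gFS}{g^{\mathrm{FS}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{section}

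\title[Ruled surfaces of finite volume]{K\"ahler ruled surfaces of finite volume and the Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rollin proved that the ruled surface of a parabolic bundle over a hyperbolic curve carries a K\"ahler metric of constant scalar curvature $s\le 0$, with prescribed cusp asymptotics, exactly when the bundle is polystable, and that all such metrics are quotients of $\HH\times\CP$. We give a short proof. The Bochner formula for the projection onto the curve integrates to a sum of two squares equal to zero, so the metric is a local product. No Seiberg--Witten theory is used. The argument applies to all real weights and to either sign of $s$, and it only requires the metric to be uniformly equivalent to the model at infinity.
\end{abstract}

\maketitle

\section{Introduction}

On ruled surfaces, the relation between stability and K\"ahler metrics of constant scalar curvature takes a rigid form. Over a compact curve of genus at least $2$, every such metric on $\PP(\E)$ is a local product, and so $\E$ is polystable. This is due to Burns and de Bartolomeis \cite{BB} for scalar curvature $s=0$, and to LeBrun \cite{L}, by Seiberg--Witten theory, for $s<0$. The proofs which cover all values of $s$ \cite{AT,ACGT} combine a deformation argument of Fujiki \cite{F} with the uniqueness theorem for extremal metrics.

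Rollin \cite{R} treated the case of finite volume. Let $\E$ be a parabolic bundle of rank $2$ over a compact Riemann surface $\barS$, with parabolic points $P_i$, and suppose that $\Sigma=\barS\setminus\{P_i\}$ is hyperbolic. Let $\pi:M=\PP(\E)|_\Sigma\to\Sigma$ be the ruling. On the end of $M$ over a point with weights $\alpha_1\le\alpha_2$, the \emph{local model} is the metric
\begin{equation}\label{model}
\hat g=dt^2+e^{-2t}d\theta^2+\frac{4/c}{(1+|\zeta|^2)^2}\,|d\zeta-i\alpha\zeta\, d\theta|^2,
\qquad \alpha=\alpha_2-\alpha_1,
\end{equation}
where $c>0$ and $\zeta$ is an affine coordinate on the fibre. The global models are the quotients $\Sigma\times_\rho\CP$ of $\HH\times\CP$, with curvatures $-1$ and $c$ on the two factors, defined by representations $\rho:\pi_1(\Sigma)\to\PU(2)$. Precise definitions are in Section~\ref{sec:models}. Our purpose is to give a new proof of the main theorem of \cite{R}.

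\begin{maintheo}[Rollin]\label{A}
There is a K\"ahler metric on $M$ of constant scalar curvature $s\le0$, asymptotic to the local model, if and only if $\E$ is parabolically polystable. Up to a biholomorphism and a constant factor, every such metric is the model metric of $\Sigma\times_\rho\CP$, where $\rho$ is the representation associated with $\E$. The factor is $1$ if there is at least one parabolic point.
\end{maintheo}

The difficulty is to show that the metric is a local product. For $s<0$, the proof in \cite{R} solves the Seiberg--Witten equations on the noncompact manifold $M$. This requires orbifold compactifications, $L^2$ Hodge theory with uniform estimates, and two successive limits when the weights are irrational. We study instead the holomorphic map $\pi$ and its energy density $u=|\partial\pi|^2$, the target being given its complete metric $g^\Sigma$ of curvature $-1$.

\begin{maintheo}\label{B}
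Let $g$ be a K\"ahler metric on $M$ of constant scalar curvature $s$, uniformly equivalent to a local model on the ends. Write the area of the fibres as $4\pi/c$, and put $\lambda=c-s/2$. Then
\begin{equation}\label{squares}
\int_M\Big(|\nabla\partial\pi|^2+(u-\lambda)^2\Big)\,dV=0 .
\end{equation}
Consequently $\lambda>0$, and for some $\rho:\pi_1(\Sigma)\to\PU(2)$ there is a holomorphic isometry, over $\Sigma$,
\[
(M,g)\simeq\big(\Sigma\times_\rho\CP,\ \lambda^{-1}g^\Sigma+c^{-1}\gFS\big),
\]
where $\gFS$ is the Fubini--Study metric of curvature $1$.
\end{maintheo}

\noindent\emph{Remarks.}
\begin{itemize}
\item Nothing is assumed about the sign of $s$, the rationality of the weights, or the derivatives of $g$ at infinity. The set of parabolic points may be empty, so the compact case in genus at least $2$ is included.
\item To pass from Theorem~\ref{B} to Theorem~\ref{A} we use, as \cite{R} does, the Mehta--Seshadri correspondence between polystable bundles and unitary representations. It is the only result we quote beyond textbook material.
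\end{itemize}

The proof of \eqref{squares} has two steps. In Section~\ref{sec:mean} we show that $\lambda$ is the mean value of $u$. On a compact surface this is an intersection number computation, and a cut-off carries it over to $M$. In Section~\ref{sec:bochner} we integrate the Bochner formula. The curvature of $\Sigma$ contributes $\int u^2$. Because $s$ is constant and the fibres are spheres, the Ricci curvature of $M$ contributes $-\lambda\int u$. Their sum is the integral of $(u-\lambda)^2$.

\medskip
\emph{On the origin of the method.} The Bochner formula for holomorphic maps goes back to Chern and Lu \cite{Lu}; integral inequalities derived from it appear in \cite{Z}. The closest argument I know is that of Sha \cite[\S5]{Sh}, who adapts Stern's level set method \cite{St} to the ruling of a compact K\"ahler surface (see also \cite{ShW}). He integrates the same formula and evaluates the Ricci term fibre by fibre, as we do. He discards the curvature term of the base, and obtains a systolic inequality whose equality case has an elliptic base. What is added here is to keep that term and complete the square, which gives rigidity over a hyperbolic base, and to do so in the presence of cusps. I have not found this argument in the literature. The final passage from a local product to a polystable bundle follows \cite{F,L,R}.

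\section{Model ruled surfaces}\label{sec:models}

We write a K\"ahler form as $\omega=i\sum g_{j\bar k}\,dx^j\wedge d\bar x^k$. Its volume form is $dV=\omega^2/2$, its Ricci form is $\Ric=-\ddb\log\det(g_{j\bar k})$, and $\Ric\wedge\omega=\frac s2\,dV$. We denote by $\omega_\Sigma$ the area form of $g^\Sigma$ and put
\[
\eta=\pi^*\omega_\Sigma .
\]
Near each $P_i$ we use a holomorphic coordinate $z=|z|e^{i\theta}$ in which $g^\Sigma=dt^2+e^{-2t}d\theta^2$, where $t=\log(-\log|z|)$.

\subsection{The basic example}
Let $h$ be a Hermitian metric on $\E|_\Sigma$. A local holomorphic frame $(e_1,e_2)$ gives an affine coordinate $w$ on the fibres of $M$, through the vector $v=we_1+e_2$. Set
\begin{equation}\label{tau}
\psi=\log\frac{h(v,v)^2}{\det h},\qquad \tau_h=\ddb\psi .
\end{equation}
A change of frame adds a pluriharmonic function to $\psi$, so $\tau_h$ is a closed real $(1,1)$-form on $M$. It is unchanged when $h$ is multiplied by a positive function on $\Sigma$. Differentiating in $w$ gives, on each fibre $F$,
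\begin{equation}\label{taufibre}
\tau_h|_F=2e^{-\psi}\,i\,dw\wedge d\bar w=\frac{2\det h}{h(v,v)^2}\,i\,dw\wedge d\bar w .
\end{equation}
This is the Fubini--Study form of $h$, of curvature $1$ and area $4\pi$.

The metric $h$ is \emph{projectively flat} if it is locally a scalar function times the identity matrix in some holomorphic frame. Such frames identify $M$ with a quotient $\Sigma\times_\rho\CP$, where $\rho:\pi_1(\Sigma)\to\PU(2)$ is the projective holonomy of $h$. The form $\eta+\tau_h/c$ is then the K\"ahler form of the \emph{model metric} $g^\Sigma+c^{-1}\gFS$, whose scalar curvature is $2(c-1)$.

\subsection{Parabolic bundles}
A parabolic structure on $\E$ assigns to each point $P=P_i$ weights $0\le\alpha_1\le\alpha_2<1$ and, if $\alpha_1<\alpha_2$, a line $\mathcal F_P\subset\E_P$. One puts $\pardeg\E=\deg\E+\sum_P(\alpha_1+\alpha_2)$. A line subbundle has weight $\alpha_2$ at $P$ if it passes through $\mathcal F_P$, and weight $\alpha_1$ otherwise; its parabolic degree is its degree plus the sum of its weights. The bundle $\E$ is \emph{stable} if every line subbundle has parabolic degree less than $\frac12\pardeg\E$. It is \emph{polystable} if it is stable, or is the direct sum of two parabolic line bundles of equal parabolic degree.

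A holomorphic frame $(e_1,e_2)$ near $P$ is \emph{adapted} if $e_2(P)\in\mathcal F_P$; there is no condition when $\alpha_1=\alpha_2$. A Hermitian metric on $\E|_\Sigma$ is \emph{adapted} if near each $P$, in some adapted frame, it equals
\begin{equation}\label{adapted}
\diag\big(|z|^{2\alpha_1},|z|^{2\alpha_2}\big).
\end{equation}

Consider the flat bundle of a representation $\tilde\rho:\pi_1(\Sigma)\to\U(2)$. Near a puncture, diagonalise the monodromy and multiply the two multivalued parallel unit sections by suitable powers $z^{\beta_1},z^{\beta_2}$, with $0\le\beta_1\le\beta_2<1$. This gives a single-valued holomorphic frame $(\sigma_1,\sigma_2)$ in which the metric is $\diag(|z|^{2\beta_1},|z|^{2\beta_2})$. Declaring these frames to be adapted, with weights $\beta_j$, defines a parabolic bundle $\E_{\tilde\rho}$ over $\barS$.

\begin{theo}[Mehta--Seshadri \cite{MS}; see also \cite{Bq,Si}]\label{MS}
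A parabolic bundle of parabolic degree zero is polystable if and only if it is isomorphic to $\E_{\tilde\rho}$ for a unitary representation $\tilde\rho$ of the fundamental group of the punctured surface. The representation is unique up to conjugacy.
\end{theo}

We reduce to degree zero by adding a parabolic point with equal weights, as in \cite{R}. Fix $Q\in\Sigma$ and write $-\frac12\pardeg\E=d+\beta$, with $d\in\ZZ$ and $0\le\beta<1$. Let $\cL=\mathcal O(dQ)$, with weight $\beta$ at $Q$, and let $\E'=\E\otimes\cL$. Then $\pardeg\E'=0$ and $\PP(\E')=\PP(\E)$. Moreover $\E'$ is polystable exactly when $\E$ is, since all slopes are shifted by the same amount. In that case $\E'\simeq\E_{\tilde\rho}$ for a representation $\tilde\rho$ of $\pi_1(\Sigma\setminus\{Q\})$ with scalar monodromy at $Q$. The induced homomorphism $\rho:\pi_1(\Sigma)\to\PU(2)$ is the representation \emph{associated} with $\E$.

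\begin{prop}\label{criterion}
\textup{(a)} If $\E$ is polystable, it has a projectively flat adapted metric.

\textup{(b)} Let $h$ be an adapted metric, and let $k$ be a projectively flat metric on $\E|_\Sigma$ with $\det k=\det h$ and $C^{-1}h\le k\le Ch$ for a constant $C$. Then $\E$ is polystable, and the projective holonomy of $k$ is the associated representation.
\end{prop}

\begin{proof}
Choose a metric $\ell$ on $\cL$ over $\barS\setminus\{Q\}$ which, in local holomorphic frames, equals $|z|^{2\beta}$ near $Q$ and $1$ near the $P_i$.

(a) Let $k'$ be the flat metric of $\E'\simeq\E_{\tilde\rho}$. Then $k'\otimes\ell^{-1}$ extends smoothly across $Q$, and is projectively flat and adapted.

(b) The curvature form of $\det(k\otimes\ell)=\det h\otimes\ell^2$ extends smoothly to $\barS$. By the Poincar\'e--Lelong formula its integral is $2\pi\pardeg\E'=0$. Hence there is $\varphi\in C^\infty(\barS)$ such that $k'=e^\varphi k\otimes\ell$ has flat determinant. Being projectively flat, $k'$ is flat. Let $\tilde\rho$ be its holonomy. By Theorem~\ref{MS}, it suffices to show that the identification of $\E'$ with $\E_{\tilde\rho}$ over $\Sigma\setminus\{Q\}$ extends to a parabolic isomorphism.

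Let $P$ be a parabolic point of $\E'$. Take an adapted frame $(e_j)$ of $\E'$ and the frame $(\sigma_j)$ of $\E_{\tilde\rho}$. For a holomorphic section $\xi=\sum a_je_j=\sum b_j\sigma_j$ on the punctured disc, the bounds on $k$ give
\[
\sum|a_j|^2|z|^{2\alpha_j}\asymp k'(\xi,\xi)=\sum|b_j|^2|z|^{2\beta_j},
\]
where $\asymp$ means that the ratio is bounded above and below. All weights lie in $[0,1)$. So $\xi$ is bounded near $P$ if and only if the $a_j$ extend holomorphically to $P$, and also if and only if the $b_j$ do. The two extensions of the bundle therefore agree. If $\xi(P)\ne0$, then $|\xi|\asymp|z|^{\alpha_2}$ when $\xi(P)\in\C e_2(P)$, and $|\xi|\asymp|z|^{\alpha_1}$ otherwise. The same holds with $\beta_j$ and $\sigma_2$. So the weights agree, and when they are distinct the marked lines agree too.
\end{proof}

\subsection{The local model}
An adapted metric $h$ is flat near the punctures: on a sector, the frame $(z^{-\alpha_1}e_1,z^{-\alpha_2}e_2)$ is holomorphic and orthonormal. Its affine coordinate is $wz^{-\alpha}=\zeta e^{-i\alpha\theta}$, where $\zeta=w|z|^{-\alpha}$. Thus $\eta+\tau_h/c$ is, on the ends of $M$, the K\"ahler form of the metric \eqref{model}.

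\begin{dfn}
A \emph{local model} is the metric $\hat g$ with K\"ahler form $\eta+\tau_h/c$ on the ends of $M$, for an adapted metric $h$ and a constant $c>0$. A metric $g$ is \emph{asymptotic} to $\hat g$ if $g-\hat g$ tends to $0$ at infinity in the $C^2$ norm of $\hat g$. It is \emph{uniformly equivalent} to $\hat g$ if $C^{-1}\hat g\le g\le C\hat g$ on the ends, for some constant $C$.
\end{dfn}

The first condition implies the second. Note that a local model involves a choice of adapted frames. In the existence part of Theorem~\ref{A} these are the frames supplied by Theorem~\ref{MS}, as in the construction of \cite{R}. In the rest of Theorem~\ref{A}, and in Theorem~\ref{B}, they are arbitrary.

\section{The mean energy of the ruling}\label{sec:mean}

From now on $g$ satisfies the hypotheses of Theorem~\ref{B}, and $\omega$ is its K\"ahler form. Since $\omega$ is closed, all fibres have the same area $4\pi/c$. The energy density of $\pi$ is the positive function $u$ given by
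\[
\eta\wedge\omega=u\,dV .
\]
Let $h$ be an adapted metric defining the local model, and write $\tau=\tau_h$. On the ends, $\eta$ and $\tau$ are semipositive, $\eta^2=\tau^2=0$, and $\omega$ is uniformly equivalent to $\eta+\tau$. It follows that $\Vol(M)$ is finite, that the forms $\eta,\tau$ are bounded with respect to $g$, and that the functions
\[
u\qquad\text{and}\qquad \phi=\log\frac{dV}{\tau\wedge\eta}
\]
are bounded on $M$.

Write locally $\omega_\Sigma=m\,i\,dz\wedge d\bar z$. The curvature being $-1$, we have $\ddb\log m=\omega_\Sigma$. By \eqref{taufibre}, $dV$ has density $2me^{\phi-\psi}$ in the coordinates $(z,w)$. Therefore
\begin{equation}\label{ricci}
\Ric=\tau-\eta-\ddb\phi .
\end{equation}

\subsection{Integration by parts}
Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $j$, define $\chi_j$ to be $\chi(t-j)$ on the cusps and $1$ on the rest of $\Sigma$, and pull it back to $M$. These functions have compact support and increase to $1$. If there are no cusps, $\chi_j=1$.

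\begin{lemma}\label{stokes}
Let $f$ be a bounded smooth function and $\gamma$ a bounded closed real $(1,1)$-form on $M$. Then $\int_M\chi_j\,\ddb f\wedge\gamma\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
By Stokes' theorem the integral equals $\int_M f\,\ddb\chi_j\wedge\gamma$. On the ends, $\ddb\chi_j=\frac12(\chi''-\chi')(t-j)\,\eta$. This form is bounded independently of $j$, and is supported in $\{j\le t\le j+1\}$, whose volume tends to $0$.
\end{proof}

\subsection{Two self-intersections}
On a compact ruled surface, the relative anticanonical class has square zero, and so has every class of degree zero on the fibres. We need both facts on $M$.

\begin{lemma}\label{tausquare}
We have $\int_M\tau^2=0$.
\end{lemma}

\begin{proof}
Let $F$ be the fibre over a point $z=0$ of $\Sigma$. Choose a holomorphic frame in which $h(0)=I$ and $dh(0)=0$, and let $B$ be the Hermitian matrix $\partial_z\partial_{\bar z}h(0)$. Then $\psi_z$ vanishes along $F$, and at the points of $F$ formula \eqref{tau} becomes
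\[
\tau=\tau|_F+\Big(2\,\frac{B(v,v)}{|v|^2}-\tr B\Big)\,i\,dz\wedge d\bar z .
\]
The mean of $B(v,v)/|v|^2$ over the round sphere is $\frac12\tr B$. So the integral of $\tau^2$ along every fibre is zero, and Fubini's theorem applies.
\end{proof}

\begin{lemma}\label{gammasquare}
If $\gamma$ is a bounded closed real $(1,1)$-form on $M$ with zero integral on each fibre, then $\int_M\gamma^2=0$.
\end{lemma}

\begin{proof}
On each fibre $F$, solve $\ddb(f|_F)=\gamma|_F$ with $\int_Ff\tau=0$. Local smooth unitary frames identify the fibres with one round sphere, whose Green operator is bounded on $L^\infty$ and preserves smooth dependence on parameters. Since the ratio $\gamma|_F/\tau|_F$ is bounded on $M$, the function $f$ is smooth and bounded on $M$.

The closed form $\gamma-\ddb f$ vanishes on the fibres, so locally
\[
\gamma-\ddb f=i\,(p\,dz\wedge d\bar z+q\,dw\wedge d\bar z+\bar q\,dz\wedge d\bar w).
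\]
Closedness gives $\partial_{\bar w}q=0$. Thus $q\,dw$, which comes from contracting with $\partial_{\bar z}$, is a holomorphic $1$-form on the whole fibre $\CP$. Hence $q=0$, and closedness now shows that $p$ is constant on the fibres. So $\gamma=\ddb f+\pi^*\nu$ for a $2$-form $\nu$ on $\Sigma$, and
\[
\int_M\chi_j\,\gamma^2=\int_M\chi_j\,\ddb f\wedge\gamma+\int_M\chi_j\,\pi^*\nu\wedge\gamma .
\]
The last integral is zero because $\int_F\gamma=0$. The one before it tends to zero by Lemma~\ref{stokes}. The left side tends to $\int_M\gamma^2$.
\end{proof}

\subsection{Computation of the mean}

\begin{prop}\label{mean}
With $\lambda=c-s/2$, we have $\int_Mu\,dV=\lambda\Vol(M)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{gammasquare} to $\gamma=c\,\omega-\tau$. Together with Lemma~\ref{tausquare}, it gives $c^2\int\omega^2=2c\int\tau\wedge\omega$, that is,
\[
\int_M\tau\wedge\omega=c\Vol(M).
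\]
Now multiply \eqref{ricci} by $\chi_j\omega$, integrate, and let $j\to\infty$. The term in $\phi$ disappears by Lemma~\ref{stokes}, and we are left with
\[
\frac s2\Vol(M)=c\Vol(M)-\int_Mu\,dV. \qedhere
\]
\end{proof}

\section{The Bochner formula}\label{sec:bochner}

\subsection{The pointwise identity}
We regard $\partial\pi$ as a holomorphic section of $\Lambda^{1,0}M\otimes\pi^*T^{1,0}\Sigma$, with the connection $\nabla$ induced by $g$ and $g^\Sigma$. The following is the Chern--Lu formula in our situation.

\begin{lemma}\label{bochner}
We have
\[
\ddb u\wedge\omega=\Big(|\nabla\partial\pi|^2+u^2+\frac s2\,u\Big)\,dV-\Ric\wedge\eta .
\]
\end{lemma}

\begin{proof}
At a point of $M$, take holomorphic normal coordinates $(x^1,x^2)$ with $\partial/\partial x^2$ tangent to the fibre. At its image in $\Sigma$, take a coordinate $z$ in which $m=(1-|z|^2/2)^{-2}=1+|z|^2+O(|z|^4)$. Write $z_j,z_{jl}$ for the derivatives of $z\circ\pi$. Then $u=m\sum g^{j\bar k}z_j\overline{z_k}$, and at the chosen point $z_2=0$ and $|z_1|^2=u$. The first derivatives of $m$ and $g^{j\bar k}$ vanish there, so
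\[
\sum_l\partial_l\partial_{\bar l}u=\sum_{j,l}|z_{jl}|^2+u^2+u\sum_l\partial_l\partial_{\bar l}\,g^{1\bar1}.
\]
The first sum on the right is $|\nabla\partial\pi|^2$. By the K\"ahler condition, the last sum is
\[
-\sum_l\partial_1\partial_{\bar1}g_{l\bar l}=\Ric_{1\bar1}=\frac s2-\Ric_{2\bar2}.
\]
Finally $\eta=u\,i\,dx^1\wedge d\bar x^1$ at the point, so $\Ric\wedge\eta=u\,\Ric_{2\bar2}\,dV$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
By \eqref{ricci}, $\int_F\Ric=4\pi=c\int_F\omega$ on every fibre. Integrating first along the fibres, we get
\[
\int_M\chi_j\,\Ric\wedge\eta=c\int_M\chi_j\,\omega\wedge\eta=c\int_M\chi_j\,u\,dV .
\]
Lemma~\ref{bochner} therefore gives
\[
\int_M\chi_j\,\ddb u\wedge\omega=\int_M\chi_j\big(|\nabla\partial\pi|^2+u^2-\lambda u\big)\,dV .
\]
Since $u$ is bounded, the left side tends to $0$ by Lemma~\ref{stokes}. On the right we use monotone convergence for the first term and dominated convergence for the others. Thus
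\[
\int_M\big(|\nabla\partial\pi|^2+u(u-\lambda)\big)\,dV=0 .
\]
By Proposition~\ref{mean}, $\int_M\lambda(u-\lambda)\,dV=0$. Subtracting gives \eqref{squares}.

Hence $u=\lambda$, which shows that $\lambda>0$, and $\partial\pi$ is parallel. The vertical distribution $\ker d\pi$ and its orthogonal complement $H$ are then parallel and invariant under the complex structure. By the local de Rham theorem, $g$ is locally the K\"ahler product of a leaf of $H$ and a fibre. The equation $u=\lambda$ says that $g|_H=\lambda^{-1}\pi^*g^\Sigma$. So the leaves have curvature $-\lambda$, and the fibres have curvature $s/2+\lambda=c$.

The fibres are compact, so every path in $\Sigma$ lifts along $H$. By the local product structure, the resulting maps between fibres are holomorphic isometries and depend only on the homotopy class of the path. Identify one fibre with $(\CP,c^{-1}\gFS)$. The pull-back of $M$ to the universal cover $\HH$ of $\Sigma$ is then the K\"ahler product $\HH\times\CP$, and $\pi_1(\Sigma)$ acts on the second factor through $\PU(2)$. \qed

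\subsection{Proof of Theorem~\ref{A}}
Suppose that $\E$ is polystable, and let $h$ be the metric of Proposition~\ref{criterion}(a). For every $c>0$, the form $\eta+\tau_h/c$ defines a K\"ahler metric of scalar curvature $2(c-1)$ which is equal to a local model on the ends. For $c\le1$ this is the required metric.

Conversely, let $g$ be a K\"ahler metric of constant scalar curvature, asymptotic to a local model defined by an adapted metric $h$. Theorem~\ref{B} identifies $M$ with $\Sigma\times_\rho\CP$. The local product charts of this identification are holomorphic trivialisations of $\PP(\E)$, so they lift locally to holomorphic frames of $\E$. The transition matrices of these frames are scalar multiples of unitary matrices. There is therefore a unique metric $k$ on $\E|_\Sigma$ which is scalar in these frames and satisfies $\det k=\det h$. It is projectively flat with holonomy $\rho$, and $\tau_k|_F=c\,\omega|_F$ on each fibre. By \eqref{taufibre},
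\[
\Big(\frac{k(v,v)}{h(v,v)}\Big)^2=\frac{\tau_h|_F}{c\,\omega|_F}.
\]
The right side is bounded above and below on $M$, because $g$ is uniformly equivalent to the local model on the ends. Proposition~\ref{criterion}(b) now shows that $\E$ is polystable and that $\rho$ is its associated representation.

By Theorem~\ref{B}, $\lambda g=g^\Sigma+(c/\lambda)^{-1}\gFS$ is a model metric on $\Sigma\times_\rho\CP$. If there is a parabolic point, then $u$ tends to $1$ on the corresponding end, since $u=1$ for the local model. As $u=\lambda$, the factor $\lambda$ equals $1$. \qed

\end{document}
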